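\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\p}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sech}{\operatorname{sech}}

\title{Unbounded Solutions and Area Quantization for the Variable Coefficient mKdV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $\p_tu=-\p_x(\p_x^2u+f(u)-b(t,x)u)$ for all positive times and for data of any size. Let $f(u)=u^3$, and let $b=b(x)$ be nondecreasing with a simple zero. It may be arbitrarily small and slowly varying. We prove that every localized solution whose integral is not an integer multiple of the integral of a solitary wave satisfies $\|u(t)\|_{L^2}^2\ge ct$ for large $t$. If $b$ is constant near $+\infty$, every integer multiple is attained by a bounded solution. Thus soliton resolution fails for an open dense set of localized data, although the equation is autonomous, Hamiltonian and subcritical. For general $f$, we show that generic $H^1$ solutions are unbounded whenever $b(-\infty)<0<b(+\infty)$. We also construct exponentially growing solutions of the mKdV for a class of coefficients that includes compactly supported ones.
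\end{abstract}

\section{Introduction}

This paper concerns the behaviour as $t\to\infty$ of solutions of the bKdV equation
\begin{equation}\label{bKdV}
\p_tu=-\p_x\left(\p_x^2u+f(u)-b(t,x)u\right),
\end{equation}
with a real coefficient $b$. Our main case is $f(u)=u^3$. For $b=0$ this is the modified KdV equation (mKdV), which has the solitary waves $\pm Q_c(x-a-ct)$, where
\[
Q_c(x)=\sqrt{2c}\,\sech(\sqrt c\,x),\qquad \int_\R Q_c\,dx=\sqrt2\,\pi\quad\text{for all }c>0 .
\]
Solutions of the constant coefficient equation are expected to split into finitely many coherent waves and a dispersive remainder. For the mKdV with generic decaying data this is a theorem of Chen and Liu \cite{CL}; the coherent waves are solitary waves and breathers. We ask whether this picture survives in a variable medium.

The rigorous study of \eqref{bKdV} began with Dejak and Sigal \cite{DS} and Dejak and Jonsson \cite{DJ}. In \cite{DJ} the coefficient has amplitude $\epsilon_a$ and length scale $\epsilon_x^{-1}$. A solution that starts near a solitary wave is shown to remain a modulated solitary wave, plus an $H^1$-small fluctuation, for times of order $(\epsilon_a\epsilon_x)^{-1}$. A key hypothesis there is that $\int Q_c$ does not depend on $c$. For $b=b_0(ht,hx)$, Holmer \cite{Ho} reached times of order $h^{-1}\log(1/h)$ for KdV solitons, and Holmer, Perelman and Zworski \cite{HPZ} did so for mKdV double solitons. Mu\~noz \cite{Mu1,Mu2} followed a solitary wave for all time in a related model, where the coefficient of the nonlinearity varies monotonically. All of these works concern solutions near solitons. To our knowledge, it was not known whether the solutions of \eqref{bKdV} with $b=b(x)$ stay bounded.

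We show that they typically do not, if $b$ passes from negative to positive values. For the mKdV with monotone $b$ the obstruction is exact: a localized solution can be bounded only if
\[
\int_\R u\,dx\in\sqrt2\,\pi\,\Z .
\]
No smallness or spectral assumption is made on the data. So the same property of $\int Q_c$ that underlies \cite{DJ} decides the behaviour at infinite time.

The mechanism has a linear counterpart in physics. Long waves have velocity $-b$, so they converge on a point where $b$ increases through zero. In analogue gravity such a point is called a white hole horizon, and linear theory predicts that it turns low frequencies into a standing undulation \cite{May,CP}. Sustained wave generation is also familiar from formal and numerical work on transcritical flow over topography \cite{GS}. The difficulty in the nonlinear problem is that a solution can send mass away from the horizon by emitting solitary waves, and nothing is known in advance about the structure of a large solution.

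Our approach avoids any such structure theory. We use a virial identity for the density $1-\cos\theta$, where $\theta$ is a primitive of $\sqrt2u$. This is the sine-Gordon potential, whose link with the mKdV is classical \cite{AKNS}. The resulting rule resembles the area theorem of McCall and Hahn \cite{MH}, and we borrow the word area from them. Weighted identities for $u^2$ go back to Kato \cite{Ka}, and weighted integrals of $u$ itself were used by Mu\~noz and Ponce \cite{MP}. Baire category arguments for the growth of norms appear in G\'erard and Grellier \cite{GG}. Our special solutions are built backwards in time as in Martel \cite{Ma}. We use the localized functionals of Martel, Merle and Tsai \cite{MMT} and the breather estimates of Alejo and Mu\~noz \cite{AM}. It is classical that a coefficient linear in $x$ can be removed by rescaling; see \cite{HS} for the KdV.

\section{Preliminaries, Assumptions, Main Results}

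Throughout, $b$ is smooth and is bounded together with all its derivatives. The nonlinearity is $C^2$ with $f(0)=f'(0)=0$. We write $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for the norm and inner product of $L^2(\R)$. A \emph{solution} is a function $u\in C([0,\infty);H^1(\R))$ that satisfies \eqref{bKdV} in the sense of distributions, and $u_0:=u(0)$. It is \emph{bounded} if $\sup_{t\ge0}\|u(t)\|_{H^1}<\infty$. For $f(u)=u^3$, the equation is globally well-posed in $H^k$ for every integer $k\ge1$, in both time directions \cite[Appendix A]{HPZ}.

If $b=b(x)$, the flow conserves the Hamiltonian, which for $f(u)=u^3$ is
\[
H_b(u)=\int\tfrac12u_x^2-\tfrac14u^4+\tfrac12bu^2\,dx .
\]
The momentum is not conserved. Mollifying \eqref{bKdV} and pairing it with the mollified solution gives, in the limit,
\begin{equation}\label{momentum}
\frac{d}{dt}\|u\|^2=\int b_x\,u^2\,dx .
\end{equation}

Let $\X$ be the space of $u\in H^1(\R)$ for which the improper integrals
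\begin{equation}\label{theta}
\theta_-(x):=\sqrt2\int_{-\infty}^xu,\qquad \theta_+(x):=-\sqrt2\int_x^\infty u
\end{equation}
converge, with $\theta_-\in L^2(-\infty,0)$ and $\theta_+\in L^2(0,\infty)$. By Hardy's inequality, $\X$ contains every $u\in H^1$ with $xu\in L^2$. The \emph{area} of $u\in\X$ is $I(u):=\int_\R u$, so that $\theta_--\theta_+=\sqrt2\,I(u)$.

We use two assumptions on the coefficient. Here $r$, $m$ and $\beta$ are positive constants, and the inequalities hold for all $t\ge0$.
\begin{itemize}
\item[(H1)] $\pm b(t,x)\ge m$ and $b_x(t,x)\ge0$ whenever $\pm x\ge r$.
\item[(H2)] $b_x\ge0$ everywhere, and $b_x\ge\beta$ for $|x|\le2r$.
\end{itemize}
A nondecreasing $b=b(x)$ with $b(0)=0<b'(0)$ satisfies both, with $r$ small. Assumption (H1) alone places no restriction on $b$ in $|x|<r$.

\begin{thm}\label{Thm:main}
Let $f(u)=u^3$, assume {\rm(H1)}, and let $u$ be a solution with $u_0\in\X$. With $\theta_\pm$ the primitives \eqref{theta} of $u_0$, set
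\[
I:=I(u_0),\qquad G_0:=\int_r^\infty(1-\cos\theta_+)\,dx+\int_{-\infty}^{-r}(1-\cos\theta_-)\,dx<\infty .
\]
There is an absolute constant $c_0>0$ such that, with $\gamma:=c_0(mr+m^{-1}r^{-3})^{-1}$,
\begin{equation}\label{nodecay}
\int_0^T\!\!\int_{|x|\le2r}u^2\,dx\,dt\ \ge\ \gamma\left(mT\sin^2\frac{I}{\sqrt2}-3G_0\right)\qquad\text{for all }T>0 .
\end{equation}
If {\rm(H2)} also holds, then
\begin{equation}\label{growth}
\|u(T)\|^2\ \ge\ \|u_0\|^2+\beta\gamma\left(mT\sin^2\frac{I}{\sqrt2}-3G_0\right)\qquad\text{for all }T>0 .
\end{equation}
\end{thm}

Under (H1) and (H2), a solution with $I\notin\sqrt2\pi\Z$ is therefore not asymptotic to any superposition of solitary waves, breathers and radiation of bounded $L^2$ norm. It does not even decay locally. The condition on $I$ is open and dense in the Schwartz space, and it is met by arbitrarily small data.

\begin{cor}\label{Cor:soliton}
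Let $f(u)=u^3$ and assume {\rm(H1)} and {\rm(H2)}.
\begin{enumerate}
\item Let $u_0=Q_c(\cdot-a)+\varepsilon\phi$, where $\phi$ is a Schwartz function and $0<|\varepsilon\int\phi|<\sqrt2\pi$. Then $\liminf_{t\to\infty}t^{-1/2}\|u(t)\|>0$.
\item For a residual set of $u_0\in H^1$, we have $\|u(t)\|\to\infty$ and $\limsup_{t\to\infty}t^{-\sigma}\|u(t)\|=\infty$ for all $\sigma<\frac12$.
\end{enumerate}
\end{cor}

The coefficient $b=\epsilon_a\tanh(\epsilon_xx)$ satisfies the size conditions of \cite{DJ}. By item 1, the bound on the fluctuation proved there cannot hold for all time, however small the initial fluctuation is. If $\epsilon_x^2\le\epsilon_a$, the choice $r=(\epsilon_a\epsilon_x)^{-1/3}$ in \eqref{growth} gives
\[
\|u(T)\|^2-\|u_0\|^2\ge C^{-1}(\epsilon_a\epsilon_x)^{4/3}\,T\sin^2(I/\sqrt2)-C(\epsilon_a\epsilon_x)^{2/3}G_0
\]
with an absolute constant $C$.

For generic data in the energy space, neither the cubic nonlinearity nor the monotonicity of $b$ is needed.

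\begin{thm}\label{Thm:generic}
Suppose there are constants $b_-<0<b_+$ such that
\[
\sup_{t\ge0}\left(\|b(t,\cdot)-b_-\|_{L^2(-\infty,0)}+\|b(t,\cdot)-b_+\|_{L^2(0,\infty)}\right)<\infty .
\]
There is a meagre linear subspace $V\subset H^1$, depending only on $b_\pm$, such that no solution with $u_0\notin V$ is bounded. If $f(u)=u^p$ with an integer $p\ge2$, every such solution satisfies $\limsup_{t\to\infty}t^{-\sigma}\|u(t)\|_{H^1}=\infty$ for all $\sigma<\frac1{2p}$.
\end{thm}

The next theorem shows that the exceptional set of areas in Theorem \ref{Thm:main} cannot be made smaller.

\begin{thm}\label{Thm:bounded}
Let $f(u)=u^3$, and let $b=b(x)$ be constant on a half-line $[x_1,\infty)$. For every $n\in\Z$ there is a bounded solution with $u_0\in\X\cap H^2$ and $I(u_0)=\sqrt2\pi n$.
\end{thm}

Hence, if $b=b(x)$ is nondecreasing, has a simple zero and is constant near $+\infty$, \emph{the set of areas of the bounded solutions in $\X$ is exactly $\sqrt2\pi\Z$}.

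Finally, \eqref{momentum} gives the a priori bound $\|u(t)\|^2\le e^{t\sup b_x}\|u_0\|^2$. Exponential growth does occur, and it requires only a local condition on $b$. The function
\begin{equation}\label{breather}
\mathcal B(s,y):=2\sqrt2\,\p_y\arctan\left(\frac{\sqrt3\,\sin(y-8s)}{\cosh(\sqrt3\,y)}\right)
\end{equation}
is an mKdV breather with zero velocity, and $\|\mathcal B(s)\|^2=8\sqrt3$; see \cite{AM}.

\begin{thm}\label{Thm:exp}
Let $f(u)=u^3$, and let $b=b(x)$ equal $\beta x$ for $|x|\le r$, where $\beta,r>0$. There is a solution $u\in C([0,\infty);H^2)$ such that
\[
\left\|u(t)-e^{\beta t}\mathcal B\left(\frac{e^{3\beta t}}{3\beta},\,e^{\beta t}\,\cdot\,\right)\right\|_{H^2}\le C\exp\left(-\tfrac r5e^{\beta t}\right),\qquad t\ge0 .
\]
In particular, $e^{-\beta t}\|u(t)\|^2\to8\sqrt3$.
\end{thm}

Here $b$ may be compactly supported, and the a priori rate is attained when $\beta=\sup b'$.

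Some condition on $b$ is necessary in these results. Let $f(u)=u^3$ and $b=b(x)$. If $b'\le0$, all solutions are bounded, by \eqref{momentum} and the conservation of $H_b$. If $\inf b>0$, all small solutions are bounded, because $H_b$ is coercive near zero. On the other hand, passing to a moving frame adds a constant to $b$. So the theorems also cover travelling coefficients $b(x-\sigma t)$ for which $b+\sigma$ satisfies the hypotheses.

We do not determine the asymptotic profile or the exact growth rate of the solutions in Theorem \ref{Thm:main}. Nor do we decide which data with $I\in\sqrt2\pi\Z$ give bounded solutions.

\begin{proof}[Sketch of Proof and Paper Organization]
A solitary wave changes the primitive $\theta$ by $2\pi$, so the density $1-\cos\theta$ vanishes on both sides of it. In Section \ref{Sec:primitive} we show that this density obeys a balance law with transport velocity $-b$. By (H1), the densities built from $\theta_+$ and $\theta_-$ flow towards the origin from the right and from the left. Both are nonnegative and have finite integral over the corresponding half-line. Hence their averages near the origin must be small, unless $u$ is not. But $\theta_--\theta_+$ is the constant $\sqrt2I$, so they cannot both be small if $I\notin\sqrt2\pi\Z$. This proves Theorem \ref{Thm:main} in Section \ref{Section:virial}.

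In Section \ref{Sec:generic} we test the equation against a function that is constant along the long wave characteristics, and obtain Theorem \ref{Thm:generic}. The remaining sections prove Theorems \ref{Thm:bounded} and \ref{Thm:exp} together. Section \ref{Sec:rescale} rescales the equation so that the coefficient vanishes near a reference solution of the mKdV. Section \ref{Sec:coercive} shows that three conservation laws of the mKdV control the fluctuation about that solution. Section \ref{Sec:fluct} bounds the fluctuation backwards from infinite time.
\renewcommand{\qedsymbol}{}
\end{proof}

\section{Evolution Equation for the Primitives}\label{Sec:primitive}

In this section and the next, $f(u)=u^3$. An $H^1$ solution need not remain integrable, so we first check that the primitives \eqref{theta} are defined at all times.

\begin{lemma}\label{Lem:primitive}
If $u_0\in\X$, then $u(t)\in\X$ and $I(u(t))=I(u_0)$ for all $t\ge0$. The primitives of $u(t)$ satisfy
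\[
\theta_\pm(t)-\theta_\pm(0)\in C([0,\infty);H^2)\cap C^1([0,\infty);H^{-1}),
\]
and both solve
\begin{equation}\label{potential}
\theta_t=-\theta_{xxx}-\tfrac12\theta_x^3+b\,\theta_x .
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta(t):=-\int_0^t(u_{xx}+u^3-bu)\,dt'$. Then $\eta\in C^1([0,\infty);H^{-1})$, and $\p_x\eta(t)=u(t)-u_0$ is continuous in $H^1$. Since $\|\eta\|_{H^2}\le C(\|\eta\|_{H^{-1}}+\|\p_x\eta\|_{H^1})$, the function $\eta$ is continuous in $H^2$. In particular, $\eta(t)$ tends to zero at $\pm\infty$. Therefore $u(t)\in\X$, its area equals that of $u_0$, and $\theta_\pm(t)=\theta_\pm(0)+\sqrt2\,\eta(t)$. Differentiating in $t$ and using $\theta_x=\sqrt2u$ gives \eqref{potential}.
\end{proof}

The cubic term in \eqref{potential} cancels in the equation for $1-\cos\theta$. This is the one place in the proof of Theorem \ref{Thm:main} where the form of $f$ matters.

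\begin{prop}\label{Prop:identity}
Let $u_0\in\X$, let $\theta=\theta_\pm$ and put $g:=1-\cos\theta$. Let $\psi$ be a smooth function of $x$ with $\psi'$ compactly supported and $\psi=0$ near $\mp\infty$. Then
\begin{equation}\label{identity}
\frac d{dt}\int\psi g\,dx=-\int(b\psi)_x\,g\,dx-\sqrt2\int\psi''u\sin\theta\,dx-3\int\psi'u^2\cos\theta\,dx .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{Lem:primitive}, $\theta$ is square integrable on the support of $\psi$. Hence $\psi g\in L^1$, and $\psi\sin\theta$ is continuous in time with values in $H^1$. Mollifying $\theta(t)-\theta(0)$ in $x$ and passing to the limit shows that the left side of \eqref{identity} is the $H^{-1}$--$H^1$ pairing of $\theta_t$ with $\psi\sin\theta$. By \eqref{potential}, this pairing equals
\[
\int\theta_{xx}\left(\psi'\sin\theta+\psi\theta_x\cos\theta\right)-\frac12\int\psi\theta_x^3\sin\theta+\int b\psi g_x .
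\]
Integration by parts gives
\begin{align*}
\int\psi\,\theta_x\theta_{xx}\cos\theta&=-\frac12\int\psi'\theta_x^2\cos\theta+\frac12\int\psi\theta_x^3\sin\theta,\\
\int\psi'\theta_{xx}\sin\theta&=-\int\psi''\theta_x\sin\theta-\int\psi'\theta_x^2\cos\theta,\\
\int b\psi g_x&=-\int(b\psi)_xg .
\end{align*}
The terms containing $\theta_x^3$ cancel. Substituting $\theta_x=\sqrt2u$ gives \eqref{identity}.
\end{proof}

\section{The Virial Functional}\label{Section:virial}

We now choose the weights in \eqref{identity}. Fix a real function $\chi\in C_c^\infty((1,2))$ with $\int\chi^2=1$, and set
\[
\chi_\pm(x):=r^{-1/2}\chi(\pm x/r),\qquad
\psi_+(x):=\int_{-\infty}^x\chi_+^2,\qquad
\psi_-(x):=\int_x^\infty\chi_-^2 .
\]
Then $0\le\psi_\pm\le1$, $\psi_\pm$ is supported in $\{\pm x\ge r\}$, and $\psi_\pm'=\pm\chi_\pm^2$. With $g_\pm:=1-\cos\theta_\pm$, define
\[
G(t):=\int\left(\psi_+g_++\psi_-g_-\right)dx,\qquad N(t):=\int_{|x|\le2r}u^2\,dx .
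\]
Note that $G(t)\ge0$ and $G(0)\le G_0$.

\begin{prop}\label{Prop:virial}
Assume {\rm(H1)} and $u_0\in\X$. There is an absolute constant $C$ such that
\begin{equation}\label{virial}
3\,G'(t)\le-m\sin^2\frac I{\sqrt2}+C\left(mr+m^{-1}r^{-3}\right)N(t).
\end{equation}
\end{prop}

\begin{proof}
By (H1),
\[
(b\psi_\pm)_x=b_x\psi_\pm\pm b\chi_\pm^2\ge m\chi_\pm^2 .
\]
Since $\sin^2\theta\le2(1-\cos\theta)$, we also have
\[
\sqrt2\,|\psi_\pm''u\sin\theta_\pm|\le4|\chi_\pm'u|\,|\chi_\pm|\sqrt{g_\pm}\le\frac m2\chi_\pm^2g_\pm+\frac8m(\chi_\pm')^2u^2 .
\]
Moreover, $\chi_\pm^2\le Cr^{-1}$ and $(\chi_\pm')^2\le Cr^{-3}$, and both functions are supported in $|x|\le2r$. Proposition \ref{Prop:identity} therefore yields
\begin{equation}\label{virial1}
G'(t)\le-\frac m2\int\left(\chi_+^2g_++\chi_-^2g_-\right)dx+C\left(r^{-1}+m^{-1}r^{-3}\right)N(t).
\end{equation}

Next we bound the first integral from below. For $x,x'\in[-2r,2r]$, Lemma \ref{Lem:primitive} gives
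\[
\frac I{\sqrt2}=\frac12\theta_-(t,x')-\frac12\theta_+(t,x)+\frac1{\sqrt2}\int_{x'}^xu(t,y)\,dy .
\]
The function $|\sin|$ is subadditive, $\sin^2(\theta_\pm/2)=g_\pm/2$, and $(\int_{x'}^xu)^2\le4rN(t)$. Hence
\[
\sin^2\frac I{\sqrt2}\le\frac32\left(g_-(t,x')+g_+(t,x)\right)+6rN(t).
\]
We integrate this against the probability density $\chi_-^2(x')\chi_+^2(x)$ and insert the result in \eqref{virial1}. Since $2r^{-1}\le mr+m^{-1}r^{-3}$, we obtain \eqref{virial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Integrate \eqref{virial} over $[0,T]$ and use $G(T)\ge0$ and $G(0)\le G_0$. This gives \eqref{nodecay} with $c_0=1/C$. Under (H2), identity \eqref{momentum} implies $\frac d{dt}\|u\|^2\ge\beta N(t)$, and \eqref{growth} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:soliton}]
In item 1 the area is $\sqrt2\pi+\varepsilon\int\phi\notin\sqrt2\pi\Z$, so \eqref{growth} applies.

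For item 2, fix $\sigma\in(0,\frac12)$ and $k\in\mathbb N$. Consider the set of $u_0\in H^1$ such that $\|u(t)\|>kt^\sigma$ for some $t\ge k$. It is open by well-posedness. By \eqref{growth} it contains every Schwartz function with area outside $\sqrt2\pi\Z$, so it is dense. Intersect these sets over $k$ and over rational $\sigma$. Finally, $\|u(t)\|$ is nondecreasing by \eqref{momentum}, so it tends to infinity when it is unbounded.
\end{proof}

\section{Generic Data and General Nonlinearities}\label{Sec:generic}

Here $f$ is general and $b$ is as in Theorem \ref{Thm:generic}. Fix a smooth function $\tau\ge0$ with $\tau(x)=x/b_\pm$ for $\pm x\ge1$. Away from the origin, $\tau(x)$ is approximately the time that a long wave needs to travel from $x$ to the origin. Fix also a smooth function $\omega:\R\to[0,1]$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. For $T\ge1$ define the bounded linear functional
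\[
\ell_T(u_0):=\int u_0(x)\,\omega\left(\tau(x)/T\right)dx,\qquad u_0\in H^1 .
\]

\begin{lemma}\label{Lem:flux}
There is a constant $C$, depending only on $b$, such that every solution satisfies
\[
|\ell_T(u_0)|\le C\sup_{0\le t\le T}\left(\|u(t)\|+\|f(u(t))\|_{L^1}\right),\qquad T\ge1 .
\]
\end{lemma}

\begin{proof}
Let $\Psi(t,x):=\omega((t+\tau(x))/T)$. For $t\ge0$ it is supported in $|x|\le CT$, and it vanishes at $t=T$. Testing \eqref{bKdV} against $\Psi$ gives
\[
\ell_T(u_0)=-\int_0^T\!\!\int\left[u\left(\Psi_t-b\Psi_x+\Psi_{xxx}\right)+f(u)\Psi_x\right]dx\,dt .
\]
Clearly $|\Psi_x|\le C/T$. Next,
\[
\Psi_t-b\Psi_x=T^{-1}(1-b\tau')\,\omega',
\]
and $1-b\tau'$ is bounded in $L^2$ uniformly in $t$, by the hypothesis on $b$. Finally,
\[
\Psi_{xxx}=T^{-1}\tau'''\omega'+3T^{-2}\tau'\tau''\omega''+T^{-3}(\tau')^3\omega''' ,
\]
where $\tau''$ has compact support. The three terms have $L^2$ norms $O(T^{-1})$, $O(T^{-2})$ and $O(T^{-5/2})$. The lemma follows from the Cauchy--Schwarz inequality.
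\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:generic}]
For $0\le\alpha<\frac12$ let
\[
V_\alpha:=\Big\{u_0\in H^1\ \Big|\ \sup_{T\ge1}T^{-\alpha}|\ell_T(u_0)|<\infty\Big\}.
\]
Choose $q$ with $\frac12<q<1-\alpha$. The function $(1+x^2)^{-q/2}$ lies in $H^1$, and $\ell_T$ takes on it a value at least $cT^{1-q}$ for large $T$. So $V_\alpha\ne H^1$, and by the Banach--Steinhaus theorem $V_\alpha$ is meagre. The spaces $V_\alpha$ increase with $\alpha$, so their union $V$ is a meagre linear subspace.

If $u$ is bounded, then $|f(u)|\le Cu^2$, and Lemma \ref{Lem:flux} gives $u_0\in V_0$. Now let $f(u)=u^p$, and suppose that $\|u(t)\|_{H^1}\le C(1+t)^\sigma$ with $0\le\sigma<\frac1{2p}$. Since $\|u^p\|_{L^1}\le C\|u\|_{H^1}^p$, the lemma gives $u_0\in V_{p\sigma}$. In both cases $u_0\in V$.
\end{proof}

\section{Rescaled Equation and Reference Solutions}\label{Sec:rescale}

From now on $f(u)=u^3$ and $b=b(x)$. We treat two cases in parallel. Case S is that of Theorem \ref{Thm:bounded}, with $b=b_+$ on $[x_1,\infty)$. Since $0$ is a solution and $u\mapsto-u$ is a symmetry, we may assume $n\ge1$. Case B is that of Theorem \ref{Thm:exp}, and there we put $n=1$. Unless stated otherwise, constants $C$ depend only on $n$.

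Write $u(t,x)=\lambda^{-1}v(s,y)$ for $t\ge0$, with the following choices.
\begin{itemize}
\item Case S. The scale $\lambda\in(0,1]$ is a constant with $|b_+|\lambda^2\le\frac14$, and
\[
s=\frac t{\lambda^3},\quad y=\frac{x+b_+t}\lambda,\quad B=\lambda^2(b(x)-b_+),\quad \rho=\frac s8,\quad y_j=js\ \ (1\le j\le n).
\]
\item Case B. The scale is $\lambda=e^{-\beta t}$, and
\[
s=\frac{1}{3\beta\lambda^3},\quad y=\frac x\lambda,\quad B=\lambda^2(b(x)-\beta x),\quad \rho=\frac r{2\lambda},\quad y_1=0 .
\]
\end{itemize}
In both cases $ds/dt=\lambda^{-3}$, and \eqref{bKdV} becomes
\begin{equation}\label{rescaled}
v_s=-\p_y\left(v_{yy}+v^3-B(s,y)v\right).
\end{equation}
We regard $\rho$ as a function of $s$, and set
\[
\Omega_s:=\{y\in\R\ |\ |y-y_j|\ge2\rho(s)\ \text{for all }j\}.
\]
For large $s$, the coefficient $B(s,\cdot)$ vanishes outside $\Omega_s$. In Case B this is the hypothesis on $b$. In Case S it holds because $B=0$ for $y\ge x_1/\lambda+b_+\lambda^2s$, and hence for $y\ge s/2$.

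For $l=1,2,3$ we have $|\p_y^lB|\le C_b\lambda^3$, where $C_b$ depends only on $b$. In Case S, $\rho'=\frac18$. In Case B, $\lambda^3=(3\beta s)^{-1}$ and $\rho'=\rho/(3s)$, where $\rho$ is a multiple of $s^{1/3}$. Thus, given $\kappa\in(0,1)$, we can choose $\lambda$ small (in Case S) and then $s_1$ large so that
\begin{equation}\label{small}
\frac1s+\sum_{l=1}^3\sup_y|\p_y^lB|\le\kappa\rho',\qquad e^{-\rho/2}\le\rho'\le1\qquad\text{for }s\ge s_1 .
\end{equation}
The number $\kappa$ is fixed in Section \ref{Sec:fluct}, and we increase $s_1$ whenever necessary.

The reference families $S=S(s,y;\zeta)$, with $|\zeta|\le1$, are
\begin{align*}
\text{Case S:}\quad&S=\sum_{j=1}^nR_j,\qquad R_j:=Q_j(y-js-\zeta_j),&&\zeta\in\R^n,\\
\text{Case B:}\quad&S=2\sqrt2\,\p_y\arctan\left(\frac{\sqrt3\,\sin(y-8s+\zeta_1)}{\cosh(\sqrt3\,(y+\zeta_2))}\right),&&\zeta\in\R^2 .
\end{align*}
The function $S$ and each of its derivatives in $s$, $y$ and $\zeta$ are $O(\exp(-\min_j|y-y_j|))$. Moreover,
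\begin{equation}\label{tails}
\|S\|_{H^2(\Omega_s)}+\left\|S_s+\p_y(S_{yy}+S^3)\right\|\le Ce^{-2\rho}.
\end{equation}
The second term vanishes in Case B, where $S$ is a space-time translate of \eqref{breather}.

The Gram matrix of the functions $\p_{\zeta_i}S$ has a uniformly bounded inverse for $s\ge s_1$. In Case S it is nearly diagonal. In Case B the two functions are linearly independent, as their asymptotics at $y=+\infty$ show, and they are periodic in $s$.

The mKdV conserves
\[
P(v)=\frac12\int v^2,\qquad E(v)=\int\frac12v_y^2-\frac14v^4,\qquad F(v)=\int\frac12v_{yy}^2-\frac52v^2v_y^2+\frac14v^6 .
\]
We localize the first of these. If $n=1$, let $\varphi_1=1$. If $n\ge2$, let $\varphi_1,\dots,\varphi_n$ be smooth functions of $y/s$ such that
\begin{itemize}
\item $\sum_j\varphi_j^2=1$;
\item $\varphi_j=1$ for $|y/s-j|\le\frac14$;
\item $\varphi_1=1$ for $y/s\le1$, and $\varphi_n=1$ for $y/s\ge n$.
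\end{itemize}
Set $P_j(s,v):=\frac12\int\varphi_j^2v^2$.

Let $E^\infty$, $F^\infty$ and $P_j^\infty$ be the limits as $s\to\infty$ of these functionals on $S$. They do not depend on $\zeta$. In Case S they are $\sum_jE(Q_j)$, $\sum_jF(Q_j)$ and $P(Q_j)$. In Case B the functionals are constant on the family. Define
\[
\D(s,v):=|E(v)-E^\infty|+|F(v)-F^\infty|+\sum_j|P_j(s,v)-P_j^\infty| .
\]
The exponential decay of $S$ gives
\begin{equation}\label{DS}
\D(s,S)\le Ce^{-4\rho}.
\end{equation}

\begin{lemma}\label{Lem:almost}
Let $v$ correspond to a solution of \eqref{bKdV} that lies in every $H^k$. If $s\ge s_1$ and $\|v(s)-S(s;\zeta)\|_{H^2}\le1$ for some $|\zeta|\le1$, then
\[
\Big|\frac{dE}{ds}\Big|+\Big|\frac{dF}{ds}\Big|+\sum_j\Big|\frac{dP_j}{ds}\Big|\le C\kappa\rho'\,\|v\|_{H^2(\Omega_s)}^2 .
\]
\end{lemma}

\begin{proof}
By Appendix \ref{App}, each of $dP/ds$, $dE/ds$ and $dF/ds$ has the form $\sum_{l=1}^3\int\p_y^lB\;q_l\,dy$. Here the $q_l$ are polynomials in $v$, $v_y$, $v_{yy}$ with no constant or linear terms, and of degree at most two in $v_{yy}$. The functions $v$ and $v_y$ are bounded by $C$, and $B$ vanishes outside $\Omega_s$. So \eqref{small} gives the claim for these three quantities.

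It remains to treat $P_j$ in Case S with $n\ge2$. With $\Phi=\varphi_j^2$, equation \eqref{rescaled} gives
\[
\frac{dP_j}{ds}=\int\frac12\left(\Phi_s+\Phi_{yyy}-B\Phi_y+B_y\Phi\right)v^2+\Phi_y\left(\frac34v^4-\frac32v_y^2\right)dy .
\]
The derivatives of $\Phi$ are $O(1/s)$ and are supported in $\Omega_s\cap\{s\le y\le ns\}$. There $B=0$. The claim again follows from \eqref{small}.
\end{proof}

\section{Coercivity of the Conserved Quantities}\label{Sec:coercive}

We now show that $\D$ controls the distance to the reference family. We use two known estimates.

The first is due to Weinstein \cite{We}. For each $c>0$ there is $\mu>0$ such that, for all $z\in H^1$,
\begin{equation}\label{weinstein}
\int z_y^2+(c-3Q_c^2)z^2\ \ge\ \mu\|z\|_{H^1}^2-\mu^{-1}\left(\ip z{Q_c}^2+\ip z{Q_c'}^2\right).
\end{equation}

The second is due to Alejo and Mu\~noz \cite[Sections 3--5]{AM}. We state it for the breathers $S$ of Case B, whose parameters in their notation are $1$ and $\sqrt3$. Each $S$ is a critical point of $\mathcal H:=F+4E+16P$. There are $\mu,C>0$, independent of $s$ and $\zeta$, such that
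\begin{equation}\label{AM}
\mathcal H(S+z)-\mathcal H(S)\ \ge\ \mu\|z\|_{H^2}^2-\mu^{-1}\ip zS^2-C\|z\|_{H^2}^3
\end{equation}
for all small $z\in H^2$ orthogonal to $\p_{\zeta_1}S$ and $\p_{\zeta_2}S$.

\begin{prop}\label{Prop:coercive}
There are $\delta,C>0$, depending only on $n$, with the following property. If $s\ge s_1$, $|\zeta|\le1$, $\|z\|_{H^2}\le\delta$ and $z\perp\p_{\zeta_i}S$ for all $i$, then
\[
\|z\|_{H^2}^2\le C\left(\D(s,S+z)+e^{-4\rho}\right).
\]
\end{prop}

\begin{proof}
Write $\D=\D(s,S+z)$, and note that $\D\le C$. In Case B we have $\ip zS=P(S+z)-P(S)-\frac12\|z\|^2$. Hence $\ip zS^2\le C(\D+\|z\|^4)$, and \eqref{AM} gives the result.

Consider Case S. The equation $Q_c''=cQ_c-Q_c^3$ and its first integral give
\[
E'(Q_c)=-cQ_c,\qquad F'(Q_c)=Q_c''''+5Q_c^2Q_c''+5Q_c(Q_c')^2+\tfrac32Q_c^5=c^2Q_c .
\]
Therefore the gradients at $S$ of
\[
\mathcal E:=E+\sum_jjP_j\qquad\text{and}\qquad\mathcal F:=F-\sum_jj^2P_j
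\]
are $O(e^{-2\rho})$ in $L^2$. Taylor expansion and \eqref{DS} give
\[
\frac12\int z_y^2+\Big(\sum_jj\varphi_j^2-3S^2\Big)z^2\ \le\ C\left(\D+e^{-4\rho}+e^{-2\rho}\|z\|+\|z\|_{H^1}^3\right).
\]
Put $z_j:=\varphi_jz$. Since $\sum\varphi_j^2=1$, the integral on the left equals
\[
\sum_j\int(\p_yz_j)^2+(j-3R_j^2)z_j^2\ +\ O\left((s^{-2}+e^{-2\rho})\|z\|^2\right).
\]
We apply \eqref{weinstein} to each $z_j$. Orthogonality gives $\ip{z_j}{\p_yR_j}=O(e^{-2\rho}\|z\|)$. Expanding $P_j$ gives
\[
\ip{z_j}{R_j}=P_j(s,S+z)-P_j(s,S)+O\left(\|z\|^2+e^{-2\rho}\|z\|\right).
\]
Also $\sum_j\|z_j\|_{H^1}^2\ge\|z\|_{H^1}^2$. For $\delta$ small and $s_1$ large, we conclude that
\[
\|z\|_{H^1}^2\le C(\D+e^{-4\rho}).
\]
Finally, $v_{yy}$ enters $\mathcal F$ only through $\frac12\int v_{yy}^2$. Hence
\[
\mathcal F(S+z)-\mathcal F(S)=\tfrac12\|z_{yy}\|^2+O\left(e^{-2\rho}\|z\|+\|z\|_{H^1}^2\right),
\]
and this gives the bound on $z_{yy}$.
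\end{proof}

\section{Bound on the Fluctuation}\label{Sec:fluct}

Combining the last two sections, we obtain a solution that converges to the reference solution.

\begin{prop}\label{Prop:fluct}
If $\kappa$ is small enough and $s_1$ is large enough, there is a solution $u\in C([0,\infty);H^2)$ of \eqref{bKdV} whose rescaling $v$ satisfies
\begin{equation}\label{final}
\|v(s)-S(s;0)\|_{H^2}\le Ce^{-\rho(s)/2},\qquad s\ge s_1 .
\end{equation}
\end{prop}

\begin{proof}
For $k>s_1$, let $u^k$ be the solution of \eqref{bKdV} whose rescaling $v^k$ equals $S(k;0)$ at $s=k$. It is global and lies in every Sobolev space. We first prove \eqref{final} for $v=v^k$ on $[s_1,k]$.

By the implicit function theorem and the invertibility of the Gram matrix, for $s$ near $k$ there is a $C^1$ function $\zeta(s)$, with $\zeta(k)=0$, such that
\[
z(s):=v(s)-S(s;\zeta(s))\perp\p_{\zeta_i}S(s;\zeta(s))\qquad\text{for all }i .
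\]
Let $[s_*,k]\subset[s_1,k]$ be the largest interval on which this decomposition exists with
\begin{equation}\label{boot}
|\zeta|\le1,\qquad\|z\|_{H^2}\le e^{-\rho}.
\end{equation}

On this interval $\|v\|_{H^2(\Omega_s)}\le Ce^{-\rho}$, by \eqref{tails}. Lemma \ref{Lem:almost} and \eqref{DS} give
\[
\D(s,v(s))\le Ce^{-4\rho(k)}+C\kappa\int_s^k\rho'e^{-2\rho}\,ds'\le C\left(\kappa+e^{-2\rho(s_1)}\right)e^{-2\rho(s)} .
\]
We now fix $\kappa$ small, depending only on $n$, and then $s_1$ large. Proposition \ref{Prop:coercive} yields $\|z\|_{H^2}\le\frac12e^{-\rho}$.

Next, by \eqref{rescaled} and \eqref{tails},
\[
z_s=-\sum_i\zeta_i'\,\p_{\zeta_i}S-\p_y\left(z_{yy}+(S+z)^3-S^3\right)+\p_y(Bv)+O_{L^2}(e^{-2\rho}).
\]
We differentiate the orthogonality conditions, insert this equation, and move all $y$-derivatives onto $\p_{\zeta_i}S$. The coefficient $B$ vanishes outside $\Omega_s$ and $|B_y|\le1$, so $|B|\le\min_j|y-y_j|$. It follows that $|\ip{Bv}{\p_y\p_{\zeta_i}S}|\le Ce^{-\rho}$. The matrix multiplying $\zeta'$ is the Gram matrix plus $O(\|z\|)$. Hence $|\zeta'|\le Ce^{-\rho}$, and \eqref{small} gives
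\[
|\zeta(s)|\le C\int_s^\infty\rho'e^{-\rho/2}\,ds'=2Ce^{-\rho(s)/2}\le\tfrac12
\]
for $s_1$ large. Both bounds in \eqref{boot} have been strictly improved, so $s_*=s_1$. The bounds on $z$ and $\zeta$ give \eqref{final} for $v^k$, with $C$ independent of $k$.

Let $t_1$ be the time corresponding to $s_1$. On each compact interval $[t_1,t_2]$, the functions $u^k$ with $k$ large are bounded in $H^2$, and their time derivatives are bounded in $H^{-1}$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $H^1_{\rm loc}(\R)$, locally uniformly in $t\ge t_1$. The limit $u$ is a distributional solution in $L^\infty_{\rm loc}([t_1,\infty);H^2)$. It satisfies \eqref{final} by weak lower semicontinuity of the norm.

The difference $d$ of two solutions in this class satisfies $d_t=-d_{xxx}-(ad)_x$, where $a$ and $a_x$ are bounded on compact time intervals. Hence $\frac d{dt}\|d\|^2\le\|a_x\|_\infty\|d\|^2$, and solutions in this class are unique. So $u$ is the restriction to $t\ge t_1$ of the global $H^2$ solution with data $u(t_1)$.
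\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:bounded}]
Take the solution of Proposition \ref{Prop:fluct} in Case S. Set $c=\lambda^{-2}$ and
\[
U_j(t,x):=Q_{jc}\left(x-(jc-b_+)t\right),\qquad w:=u-\sum_{j=1}^nU_j .
\]
By \eqref{final}, $\|w(t)\|_{H^2}$ decays exponentially, so $u$ is bounded. Moreover $w_t=-\p_xJ$, where
\[
J:=w_{xx}+u^3-\sum_jU_j^3-bw-(b-b_+)\sum_jU_j .
\]
The waves $U_j$ separate linearly in time, from one another and from the support of $b-b_+$. Hence $\|J(t)\|$ decays exponentially too. It follows that $w(0)=\p_x\eta$ with $\eta:=\int_0^\infty J\,dt\in L^2$. Since $w(0)\in H^2$, we have $\eta\in H^3$. Thus $u_0=\sum_jU_j(0)+\p_x\eta$ belongs to $\X$, and its area is $\sqrt2\pi n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:exp}]
Take the solution of Proposition \ref{Prop:fluct} in Case B, where $S(s;0)=\mathcal B(s)$. Returning to the variable $x$ multiplies the $H^2$ norm by at most $\lambda^{-5/2}=e^{5\beta t/2}$. Since $\rho/2=\frac r4e^{\beta t}$, estimate \eqref{final} gives the stated bound, with $C$ depending on $b$. The limit of $e^{-\beta t}\|u(t)\|^2=\|v(s)\|^2$ is $\|\mathcal B\|^2=8\sqrt3$.
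\end{proof}

\appendix
\section{Time Derivatives of the Conserved Quantities}\label{App}

We derive the formula used in Lemma \ref{Lem:almost}; compare \cite[Section 2]{HPZ}. Give $\p_x^iu$ the weight $i+1$. Let $K(u)=\int e(u,u_x,u_{xx})\,dx$ be one of $P$, $E$, $F$. Its density $e$ is homogeneous of weight $\nu+1$, with $\nu=1,3,5$ respectively. Write $e_i$ for the partial derivative of $e$ with respect to $\p_x^iu$.

The mKdV conserves $K$. So, along a solution of \eqref{bKdV} that lies in every $H^k$,
\[
\frac d{dt}K(u)=\sum_{i=0}^2\int e_i\,\p_x^{i+1}(bu)\,dx
=\int b\,\p_xe\,dx+\sum_{i=0}^2\sum_{l=1}^{i+1}\binom{i+1}l\int b^{(l)}e_i\,\p_x^{i+1-l}u\,dx .
\]
Euler's identity gives $\sum_i(i+1)e_i\,\p_x^iu=(\nu+1)e$. Integrating the first term by parts, we obtain
\[
\frac d{dt}K(u)=\sum_{l=1}^3\int b^{(l)}q_l(u)\,dx,\qquad q_1=\nu e,\qquad q_l=\sum_{i=l-1}^2\binom{i+1}le_i\,\p_x^{i+1-l}u\quad(l=2,3).
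\]
Each $q_l$ is a polynomial in $u$, $u_x$, $u_{xx}$ of weight $\nu+2-l$. It has no constant or linear terms, and its degree in $u_{xx}$ is at most two.

Now $K(v)=\lambda^\nu K(u)$ and $ds/dt=\lambda^{-3}$. Therefore
\[
\frac d{ds}K(v)=\nu\lambda^2\frac{d\lambda}{dt}K(v)+\sum_{l=1}^3\int\lambda^{2+l}b^{(l)}q_l(v)\,dy=\sum_{l=1}^3\int\p_y^lB\;q_l(v)\,dy .
\]
The last equality uses $d\lambda/dt=0$ and $B_y=\lambda^3b'$ in Case S. In Case B it uses $d\lambda/dt=-\beta\lambda$ and $B_y=\lambda^3(b'-\beta)$.

\end{document}
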